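# Dimension-free minimax regret for linear bandits on the Euclidean ball

Claude

*Autonomous unpublished manuscript*

## Abstract

Carpentier and Munos (2012) showed that a stochastic linear bandit on the Euclidean ball can be learned in far fewer rounds than there are dimensions, provided its parameter is fixed and sparse. We determine when such learning is possible against an adversary. For every set of unit comparators of diameter at least $n^{-1/4}$, we express the minimax regret through the metric entropy of the set. The formula is accurate up to factors of $\log n$, where $n$ is the horizon, and does not involve the dimension. Against $N$ experts the regret is $O(\sqrt{n\log N})$, the same order as with full information.

We also settle both open problems of Carpentier and Munos. If an $s$-sparse parameter may change its support, the minimax regret is $\tilde\Theta(s^{1/4}n^{3/4})$. Regret $\tilde O(\sqrt{sn})$ is attainable without knowing $s$ in their stochastic model, but not against an adversary. Finally, we obtain regret $\tilde O(s^{3/2}\sqrt n)$ for their motivating problem, the optimization of convex functions of $s$ unknown variables, on the cube.

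## 1. Introduction

Let $|\cdot|$ be the Euclidean norm and $\mathbb B$ the unit ball of $\mathbb R^d$. In each round $t=1,\dots,n$, an adversary who knows the past chooses $g_t\in\mathbb B$. The learner, using fresh randomness, chooses $x_t\in\mathbb B$. It gains $y_t=\langle x_t,g_t\rangle$ and observes nothing else. Define

$$
\operatorname{Reg}(u)=\sum_{t=1}^n\langle u-x_t,g_t\rangle,\qquad
R_n(U)=\inf_{\text{learner}}\ \sup_{\text{adversary}}\ \mathbb E\sup_{u\in U}\operatorname{Reg}(u).
$$

The learner may play anywhere in $\mathbb B$. Only the comparator is restricted to $U$.

Throughout, $c$ and $C$ are positive absolute constants, and $n$ exceeds an absolute constant. Tildes hide powers of $\log(dn)$.

### Previous results

**The sparse model on the ball.** Carpentier and Munos [1] take $g_t=\theta+\xi_t$, with i.i.d. noise and a fixed $s$-sparse $\theta$. They prove regret $\tilde O(s\sqrt n)$ and ask two questions:

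1. When is sublinear regret possible if the support changes with time?
2. Is regret of order $\sqrt{sn}$ possible when no upper bound on $s$ is known?

Without sparsity, the minimax regret under this kind of noise is $\tilde\Theta(\sqrt{dn})$ [2].

**Additive noise.** With additive observation noise, the worst-case sparse rate is $\tilde\Theta(\sqrt{sdn})$ [3, 4]. Rates with logarithmic dependence on $d$ are known for stochastic problems on the cube [5] and on well-conditioned action sets [6]. These results all assume a fixed sparse parameter.

**Adversarial gains.** Bubeck, Cesa-Bianchi and Kakade [7] prove expected regret $O(\sqrt{dn\log n})$ on the ball and $O(\sqrt{dn\log N})$ for $N$ actions. Mayo [8] recently obtained $\tilde O(\sqrt{dn})$ on the ball with high probability against adaptive adversaries. These bounds are vacuous when $d\ge n$. The general characterization in [9] leaves a gap governed by the logarithm of the number of actions, which is at least of order $d$ for a discretized ball.

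**Sparse convex functions.** Wang, Du, Balakrishnan and Singh [10] obtain optimization error of order $n^{-1/4}$, or $n^{-1/3}$ with extra smoothness, with logarithmic dependence on $d$.

### New results

Let $H(\epsilon)$ be the logarithm of the smallest size of an $\epsilon$-net of $U$ with centres in $U$. Put

$$
\Gamma_n(U)=\sup_{\epsilon>0}\ \min\Big\{n\epsilon,\ \ (n\epsilon)^{2/3}H(\epsilon)^{1/3},\ \ \sqrt{nH(\epsilon)}\Big\}.
$$

**Theorem 1 (main theorem).** For every $d$ and every set $U$ of unit vectors with diameter at least $n^{-1/4}$,

$$
\frac{c\,\Gamma_n(U)}{\log n}\ \le\ R_n(U)\ \le\ C\,\Gamma_n(U)\log n .
$$

Standard entropy estimates give the following rates, up to logarithmic factors. With full information, the regret is $O(\sqrt n)$ in every row.

| Unit comparators | Minimax regret |
|---|---|
| $s$-sparse vectors, $s\le\min(n,d)$ | $\sqrt{sn}$ |
| $p\times p$ matrices of rank $r$, with $rp\le n$ | $\sqrt{rpn}$ |
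| vectors of $\ell_1$ norm at most $\sqrt s$, with $4\le s\le n\le d$ | $s^{1/3}n^{2/3}$ |
| $H(\epsilon)\asymp\epsilon^{-p}$ on $[1/n,1]$, $p\le2$ | $n^{(p+2)/(p+4)}$ |
| $H(\epsilon)\asymp\epsilon^{-p}$ on $[1/n,1]$, $p\ge2$ | $n^{p/(p+1)}$ |

The sets in the first and third rows have comparable Gaussian widths and are treated alike in compressed sensing. For bandits they differ by a power of $n$.

The upper bound rests on the next result.

**Theorem 2 (no price for bandit feedback).** Suppose finitely many experts announce $a_{ti}\in\mathbb B$ before each round. For every prior $\pi$ on the experts and every $\gamma\in(0,1]$, there is a learner such that, for every $\delta\in(0,1)$, with probability at least $1-\delta$,

$$
\sum_{t=1}^n\langle a_{ti}-x_t,g_t\rangle\le 5n\gamma+\frac{17}{\gamma}\log\frac{3}{\pi_i\delta}\qquad\text{for all }i.
$$

For $N$ experts this gives expected regret $O(\sqrt{n\log N})$. That order is optimal even with full information and $d=1$ [11].

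**Theorem 3 (sparsity and adaptation).**

**(a)** For every $\gamma\in(0,1]$, a learner using $O(dn^{3/2})$ arithmetic operations per round ensures, with probability at least $1-\delta$,

$$
\operatorname{Reg}(u)\le C\Big(n\gamma+\frac{\|u\|_0\log(dn)+\log(1/\delta)}{\gamma}\Big)\qquad\text{for all nonzero }u\in\mathbb B .
$$

Tuning $\gamma$ gives expected regret $O(\sqrt{sn\log(dn)})$ against the best $s$-sparse action. The gains need not be sparse.

**(b)** Suppose a learner has $\mathbb E\operatorname{Reg}(e_1)\le R$ against every adversary, where $R\ge1$. For each $2\le s\le d$, some adversary forces expected regret at least

$$
c\min\{n,\ sn/(R\log n)\}-1
$$

against the best $s$-sparse unit vector. Thus the trade-off in (a) is optimal up to logarithms, and no learner achieves $\tilde O(\sqrt{sn})$ for all $s$ at once.

**(c)** Suppose the $g_t$ are i.i.d. with an $s$-sparse mean $\theta$. A polynomial-time learner that does not know $s$ ensures, with probability at least $1-\delta$,

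$$
\sum_{t=1}^n\big(|\theta|-\langle x_t,\theta\rangle\big)\le C\sqrt{sn\log(dn/\delta)} .
$$

**Theorem 4 (changing support).** Let $g_t=\theta_t+\xi_t$, where the adversary chooses an $s$-sparse $\theta_t$, the noise $\xi_t$ is conditionally centred, and $|\theta_t|,|\xi_t|\le1/2$. If $s\le n$ and $d\ge C\sqrt{sn\log n}$, the minimax regret against the whole ball lies between

$$
c\,(s/\log n)^{1/4}\,n^{3/4}\qquad\text{and}\qquad C\,\big(s\log(dn)\big)^{1/4}\,n^{3/4}.
$$

The lower bound holds with i.i.d. $\theta_t$ and with noise satisfying the assumptions of [1].

**Theorem 5 (sparse convex bandits).** Let $f_t:[-1,1]^d\to[0,1]$ be adaptively chosen convex losses, all depending only on one unknown set of at most $s$ coordinates. The learner plays in the cube and observes $f_t(x_t)$ plus centred, conditionally $O(1)$-subgaussian noise. Given $s$, a polynomial-time learner has regret at most $s^{3/2}\sqrt n\,\operatorname{polylog}(dn/\delta)$ with probability at least $1-\delta$.

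**Scope.** The lower bounds in Theorems 1 and 3(b) use adaptive adversaries. The learner in Theorem 1 need not be efficient for general $U$. Theorem 5 is a short reduction to [12]. It matches the best known bound for known support, and we do not prove that its exponent $3/2$ is optimal.

## 2. Proof of Theorem 2

We combine the sampling rule of [7], the sign vectors of [1], and an Exp3.P-type bonus [13]. The key observation is that a distribution on $\mathbb B$ with mean $m$ has total variance at most $2(1-|m|)$. A learner whose mean action is $m$ can explore with probability $1-|m|$ at no cost. These two quantities cancel.

**Lemma 6.** Let $|g|\le1$ and $q\in(0,1]$, and let $Z$ be uniform on $\{\pm1\}^d$. Let $\hat g=Z\langle Z,g\rangle/q$ with probability $q$, and $\hat g=0$ otherwise. If $|w|\le q/4$, then

$$
\mathbb E\,e^{\langle w,\hat g\rangle}\le1+\langle w,g\rangle+3|w|^2/q .
$$

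*Proof.* Put $X=\langle Z,w\rangle\langle Z,g\rangle/q$ and $r=|w|/q\le1/4$. Even moments of Rademacher sums are at most the corresponding Gaussian moments. By Cauchy–Schwarz, $\mathbb E|X|^k\le(2k-1)!!\,r^k$. Since $(2k-1)!!/k!\le\frac32\,2^{k-2}$ for $k\ge2$,

$$
\mathbb Ee^X\le1+\mathbb EX+\frac{3r^2}{2(1-2r)}\le1+\frac{\langle w,g\rangle}{q}+3r^2 .
$$

Finally, $\mathbb Ee^{\langle w,\hat g\rangle}=1-q+q\,\mathbb Ee^X$. ∎

**The algorithm.** Set $\eta=\gamma/8$ and $W_{1i}=\pi_i$. In round $t$:

1. Let $p_{ti}=W_{ti}/\sum_jW_{tj}$, $\ m_t=\sum_ip_{ti}a_{ti}$, and $q_t=1-(1-\gamma)|m_t|$.
2. With probability $1-q_t$, play $m_t/|m_t|$ and set $\hat g_t=0$. Otherwise play $Z_t/\sqrt d$ for a fresh uniform sign vector $Z_t$, and set $\hat g_t=\sqrt d\,y_tZ_t/q_t$.
3. Put $w_{ti}=\eta(a_{ti}-m_t)$ and $b_{ti}=3|w_{ti}|^2/q_t$. Update
$$
W_{t+1,i}=W_{ti}\exp\big(\langle w_{ti},\hat g_t\rangle+b_{ti}\big).
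$$

**Analysis.** Write $\mathbb E_t$ for expectation given the past, the current advice and $g_t$. We have $q_t\ge\max\{\gamma,1-|m_t|\}$ and $|w_{ti}|\le\gamma/4$. So Lemma 6 applies to $\pm w_{ti}$, and $b_{ti}\le3/16$. Also $\sum_ip_{ti}w_{ti}=0$, and

$$
\sum_ip_{ti}b_{ti}\le\frac{3\eta^2(1-|m_t|^2)}{q_t}\le6\eta^2. \tag{1}
$$

Using $e^b\le1+2b$ and $1+\langle w_{ti},g_t\rangle+b_{ti}\le3/2$, we obtain

$$
\mathbb E_t\exp\big(\langle w_{ti},\hat g_t\rangle+b_{ti}\big)\le1+\langle w_{ti},g_t\rangle+4b_{ti}.
$$

Average over $p_t$, use (1), and iterate. This gives $\mathbb E\sum_iW_{n+1,i}\le e^{24n\eta^2}$.

Next define

$$
W_i'=\pi_i\exp\sum_t\big(\langle w_{ti},g_t-\hat g_t\rangle-b_{ti}\big).
$$

Lemma 6 applied to $-w_{ti}$ gives $\mathbb E\sum_iW_i'\le1$. By Markov's inequality for both sums, with probability at least $1-2\delta/3$, every $i$ satisfies

$$
\pi_i^2\exp\sum_t\langle w_{ti},g_t\rangle=W_{n+1,i}W_i'\le(3/\delta)^2e^{24n\eta^2}.
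$$

Equivalently,

$$
\sum_t\langle a_{ti}-m_t,g_t\rangle\le3n\gamma+\frac{16}\gamma\log\frac3{\pi_i\delta}.
$$

Since $\mathbb E_tx_t=(1-\gamma)m_t$, the Azuma–Hoeffding inequality gives, with probability at least $1-\delta/3$,

$$
\sum_t\langle m_t-x_t,g_t\rangle\le n\gamma+\sqrt{2n\log(3/\delta)}\le2n\gamma+\frac{\log(3/\delta)}{2\gamma}.
$$

Adding the last two bounds proves Theorem 2. ∎

**Remark (additive noise).** If independent $N(0,\sigma^2)$ noise is added to each observation, divide the observations by $\lambda=\sqrt{1+d\sigma^2}$. The moment bound in Lemma 6 remains valid, with $g/\lambda$ in place of $g$. Theorems 2 and 3(a) therefore hold with their bounds multiplied by $\lambda$. In particular, the rate $\tilde O(\sqrt{sdn})$ is attainable on the ball in polynomial time, even against an adversary.

## 3. The upper bound in Theorem 1

Write $\Gamma=\Gamma_n(U)$. The diameter assumption gives $H(n^{-1/4}/3)\ge\log2$, and hence

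$$
\Gamma\ge c\sqrt n. \tag{2}
$$

Set $\gamma=\Gamma/n$. We may assume $\gamma<1/4$, because regret never exceeds $2n$.

Let $\epsilon_j=2^{-j}\sqrt\gamma$, and let $J$ be the last index with $\epsilon_J>\gamma$. Then $\epsilon_J\le2\gamma$ and $J\le C\log n$. For $0\le j\le J$ we have $n\epsilon_j>\Gamma$, so one of the other two terms in the definition of $\Gamma$ is at most $\Gamma$. Therefore

$$
H(\epsilon_j)\le\max\{n\gamma^2,\ n\gamma^3/\epsilon_j^2\}=4^jn\gamma^2=:H_j .
$$

We use Theorem 2 at the coarsest scale and algorithmic chaining, as in [14], at the finer scales.

**Increments.** Let $V_j$ be a minimal $\epsilon_j$-net. For $u\in U$, fix a nearest point $u_j\in V_j$. For $v\in V_0$ and $1\le j\le J$, put

$$
D_{vj}=\{u_j-u_{j-1}:u\in U,\ u_0=v\}.
$$

Then $\log|D_{vj}|\le2H_j$, and the elements of $D_{vj}$ have norm at most $3\epsilon_j$. Because $u_j$ and $u_{j-1}$ are unit vectors,

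$$
\langle v,u_j-u_{j-1}\rangle=\Big\langle v-\frac{u_j+u_{j-1}}2,\ u_j-u_{j-1}\Big\rangle\le6\epsilon_0\epsilon_j .
$$

It follows that, for any $z_j\in\operatorname{conv}D_{vj}$,

$$
\Big|v+\sum_{j=1}^Jz_j\Big|^2\le1+12\epsilon_0^2+9\epsilon_0^2\le(1+11\gamma)^2. \tag{3}
$$

**The learner.** Run the algorithm of Section 2 with parameter $\gamma$ and a uniform prior on $V_0$. Expert $v$ announces

$$
a_{tv}=\frac{v+\sum_jz_{tvj}}{1+11\gamma}.
$$

Here $z_{tvj}$ is the mean of $w\in D_{vj}$ under weights proportional to $\exp(\eta_j\sum_{\tau<t}\langle w,\hat g_\tau\rangle)$, with $\eta_j=\gamma^2/(24\epsilon_j^2)$. By (3), $a_{tv}\in\mathbb B$.

**Regret at one scale.** Fix $v,j$ and write $z_t=z_{tvj}$. For $w\in D_{vj}$,

$$
|\eta_j(w-z_t)|\le\frac{\gamma^2}{4\epsilon_j}\le\frac{q_t}{4}.
$$

Lemma 6 thus applies, with quadratic term at most $3\gamma^3/(16\epsilon_j^2)\le H_j/n$. As in Section 2, each of the sums

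$$
\sum_w\exp\Big(\eta_j\sum_t\langle w-z_t,\hat g_t\rangle\Big),\qquad
\sum_w\exp\Big(\eta_j\sum_t\langle w-z_t,g_t-\hat g_t\rangle\Big)
$$

has expectation at most $|D_{vj}|e^{H_j}$. For the first sum, this uses that $z_t$ is the weighted mean of $w$.

Apply Markov's inequality to each sum with failure probability $2^{-j}\delta/(4|V_0|)$, and multiply the bounds. With probability at least $1-\delta/2$, for all $v$, $j$ and $w\in D_{vj}$,

$$
\sum_t\langle w-z_{tvj},g_t\rangle\le\frac2{\eta_j}\Big(4H_j+j+\log\frac4\delta\Big)
=192n\gamma+\frac{48\cdot4^{-j}}\gamma\Big(j+\log\frac4\delta\Big). \tag{4}
$$

**Conclusion.** Every $u\in U$ is within $2\gamma$ of $u_0+\sum_j(u_j-u_{j-1})$. Dividing the advice by $1+11\gamma$ costs at most $11\gamma$ per round. By Theorem 2, with probability at least $1-\delta/2$, the regret to every expert is at most $5n\gamma+17(H_0+\log(6/\delta))/\gamma$.

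Adding these terms and summing (4) over $j$ gives, with probability at least $1-\delta$,

$$
\sup_{u\in U}\operatorname{Reg}(u)\le Cn\gamma\log n+\frac C\gamma\log\frac2\delta .
$$

The learner does not depend on $\delta$, and $1/\gamma\le C\Gamma$ by (2). Integrating the tail proves the upper bound. ∎

## 4. The lower bound in Theorem 1

As in [6, 15], a known rewarding direction makes exploration costly. To handle an arbitrary set $U$, our adversary also tracks the posterior of a hidden comparator.

- It centres the signal at the posterior mean. The learner then earns nothing from the signal, even by playing outside $U$.
- It matches the noise to the posterior covariance. No measurement direction is then unusually informative.

**Lemma 7.** Let $v,u_1,\dots,u_M$ be unit vectors with $M\ge2$, $|u_i-v|\le2r$, and $|u_i-u_j|\ge r>0$ for $i\ne j$. Put $\kappa=\log M/(32000\log n)$. Let $0<a\le1/4$ and $0<\rho\le1/16$.

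There is an adversary with a hidden index $I$ such that, for every learner, some number $A\ge0$ satisfies the following.

1. $\mathbb E\operatorname{Reg}(v)\ge aA-1$ and $\mathbb E\operatorname{Reg}(u_I)\ge aA-2anr^2-1$.
2. If $\rho^2(A+nr^2)\le\kappa$, then $\mathbb E\operatorname{Reg}(u_I)\ge n\rho r/40-2anr^2-1$.

If $\langle u_i,v\rangle$ does not depend on $i$, the condition $\rho^2A\le\kappa$ suffices in part 2.

*Proof.* We first allow unbounded gains. Draw $I$ uniformly from $\{1,\dots,M\}$. Let $m_t$ and $\Sigma_t$ be the mean and covariance of $u_I$ given the history $(x_\tau,y_\tau)_{\tau<t}$. Put $\sigma^2=1/(400\log n)$ and

$$
g_t=av+\frac\rho r(u_I-m_t)+\xi_t,\qquad \xi_t\sim N\big(0,\ \sigma^2(vv^\top+\Sigma_t/r^2)\big).
$$

The learner's action probabilities cancel in Bayes' rule, so $m_t$ and $\Sigma_t$ are functions of the history alone. Given the history, $I$, $x_t$ and $\xi_t$ are independent.

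Since $|u_i-v|\le 2r$, we have $\langle u_i,v\rangle\in[1-2r^2,1]$ and

$$
\operatorname{tr}\Sigma_t\le4r^2,\qquad v^\top\Sigma_tv\le r^4 .
$$

**Regret.** Define $A=\mathbb E\sum_t(1-\langle x_t,v\rangle)$. The conditional mean of $g_t$, given the history and $x_t$, is $av$. Hence

$$
\mathbb E\operatorname{Reg}(v)=aA,\qquad
\mathbb E\operatorname{Reg}(u_I)\ge aA-2anr^2+\frac\rho r\sum_t\mathbb E\operatorname{tr}\Sigma_t . \tag{5}
$$

**Information.** Condition on the history and on $x_t=x$, and put $Q=x^\top\Sigma_tx/r^2$. Up to a constant, $y_t$ is a signal of variance $\rho^2Q$ plus independent Gaussian noise of variance $\sigma^2(\langle x,v\rangle^2+Q)$. Its mutual information with $I$ is therefore at most

$$
\frac{\rho^2}{2\sigma^2}\cdot\frac{Q}{\langle x,v\rangle^2+Q},
$$

and is zero if $Q=0$.

If $\langle x,v\rangle\le1/2$, the last fraction is at most $1\le2(1-\langle x,v\rangle)$. Otherwise it is at most

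$$
4Q\le\frac8{r^2}\Big((x-v)^\top\Sigma_t(x-v)+v^\top\Sigma_tv\Big)\le64(1-\langle x,v\rangle)+8r^2,
$$

where we used $|x-v|^2\le2(1-\langle x,v\rangle)$.

By the chain rule, the whole history has mutual information at most $32\rho^2(A+nr^2)/\sigma^2$ with $I$. If $\langle u_i,v\rangle$ is constant, then $v^\top\Sigma_tv=0$ and the term $nr^2$ is absent. Under the condition of part 2, the information is thus at most $0.4\log M$.

By Fano's inequality, estimating $I$ with error probability at most $0.1$ requires information at least $0.9\log M-0.33$, which exceeds $0.4\log M$. So the estimator that picks the $u_i$ nearest to $m_t$ errs with probability at least $0.1$. When it errs, $|u_I-m_t|\ge r/2$. Hence

$$
\mathbb E\operatorname{tr}\Sigma_t=\mathbb E|u_I-m_t|^2\ge r^2/40\qquad\text{for every }t.
$$

Together with (5), this proves both parts for unbounded gains, without the terms $-1$.

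**Bounded gains.** The first two terms of $g_t$ each have norm at most $1/4$. The covariance of $\xi_t$ has trace at most $5\sigma^2$. Jensen's inequality in its eigenbasis gives $\mathbb E\exp(|\xi_t|^2/(20\sigma^2))\le\sqrt2$. Therefore $\mathbb P(|\xi_t|>1/2)\le\sqrt2\,n^{-5}$.

The actual adversary plays zero from the first round in which $g_t\notin\mathbb B$. The two games can be coupled to differ with probability at most $\sqrt2\,n^{-4}$. In both games the regrets have second moment $O(n^2)$. By Cauchy–Schwarz, their expectations differ by $O(1/n)\le1$. ∎

**Proof of the lower bound.** Choose $\epsilon$ at which the minimum defining $\Gamma$ is at least $\Gamma/2$. By (2), $\epsilon\ge c/\sqrt n$.

Let $M(r)$ be the largest size of an $r$-separated subset of $U$ contained in a ball of radius $2r$ centred in $U$. A maximal separated set is a net, so $H(r)\le H(2r)+\log M(r)$. Also $H(r)=0$ for $r\ge2$. Hence some $r=2^j\epsilon$ with $j\ge0$ satisfies

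$$
\log M(r)\ge cH(\epsilon)/\log n>0.
$$

For this packing, $\kappa\ge cH(\epsilon)/\log^2n$. Apply Lemma 7 with

$$
\rho=\frac1{16}\min\Big\{1,\ \Big(\frac\kappa{nr}\Big)^{1/3},\ \Big(\frac\kappa{nr^2}\Big)^{1/2}\Big\},\qquad
a=\min\Big\{\frac14,\ \frac\rho{240r}\Big\}.
$$

Then $3anr^2\le n\rho r/80$. For either value of $a$, we also have $a\kappa/\rho^2\ge n\rho r/40$.

If the condition of part 2 holds, use part 2. If it fails, then $A>\kappa/\rho^2-nr^2$, and part 1 gives regret at least $a\kappa/\rho^2-3anr^2-1$. In both cases,

$$
R_n(U)+1\ge\frac{n\rho r}{80}=\frac1{1280}\min\big\{nr,\ (nr)^{2/3}\kappa^{1/3},\ \sqrt{n\kappa}\big\}\ge\frac{c\,\Gamma}{\log n}.
$$

By (2), the additive $1$ can be absorbed. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

### (a) An efficient learner

Let $M=\lceil\sqrt n\rceil$. Apply Theorem 2 to the constant experts $a\in\mathbb B\cap M^{-1}\mathbb Z^d$, with prior proportional to $(2Md)^{-\|a\|_0}$. The normalizing constant is at most $(1+1/d)^d\le e$. Thus $\log(1/\pi_a)\le1+\|a\|_0\log(2Md)$.

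Rounding the coordinates of $u$ toward zero produces an expert with no larger support. The rounding costs at most $\sqrt{n\|u\|_0}\le n\gamma+\|u\|_0/\gamma$ in total gain. This proves the high-probability bound.

For the expected bound, take $\gamma=\sqrt{s\log(dn)/n}$ and integrate the tail. If this value exceeds one, the claim is trivial.

To run the algorithm we need only $m_t$. Both $\langle w_{ta},\hat g_t\rangle$ and $b_{ta}$ are sums over coordinates. So $W_{ta}$ is a product of one-coordinate factors, subject to the constraint $\sum_j(Ma_j)^2\le M^2$. A forward–backward recursion over coordinates, with the partial sum of squares as its state, computes $m_t$ in $O(dM^3)$ operations. ∎

### (b) No adaptation against an adversary

By the Gilbert–Varshamov bound, there are unit vectors $w_1,\dots,w_M$ supported on $\{2,\dots,s\}$, with pairwise distances at least $1$ and $\log M\ge cs$. Apply Lemma 7 with

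$$
v=e_1,\quad a=\frac14,\quad \rho^2=\min\Big\{\frac1{256},\frac\kappa{8R}\Big\},\quad r=\frac\rho{60},\quad u_i=\sqrt{1-r^2}\,e_1+rw_i .
$$

Part 1 gives $A\le4(R+1)\le8R$, so $\rho^2A\le\kappa$. The inner products $\langle u_i,v\rangle$ are equal, so part 2 gives

$$
\mathbb E\operatorname{Reg}(u_I)\ge n\rho^2/3600-1 .
$$

Each $u_i$ is $s$-sparse and $\kappa\ge cs/\log n$, which proves the claim. ∎

### (c) Adaptation in the stochastic model

The difficulty is to know when to stop exploring, since many coordinates may lie just below the detection threshold. We measure the estimation error directly, by playing the same random direction many times. A related gap between detection and estimation appears in [16].

Let $L=\lceil C_0\log(dn/\delta)\rceil$ with $C_0$ large. Run phases $k=1,2,4,\dots$, each of $2kL$ rounds, until the learner commits or time runs out.

1. **Estimate.** Play $Z_t/\sqrt d$ for $kL$ fresh sign vectors, and let $\tilde\theta$ be the average of $\sqrt d\,y_tZ_t$. Obtain $\hat\theta$ by setting to zero each coordinate with $|\tilde\theta_j|\le k^{-1/2}$.
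2. **Measure the error.** Draw $L$ fresh sign vectors $Z_l$ and play each $Z_l/\sqrt d$ for $k$ rounds, with average reward $\bar y_l$. Put $X_l=\sqrt d\,\bar y_l-\langle Z_l,\hat\theta\rangle$. Let $T$ be the $\lceil L/16\rceil$-th largest $|X_l|$, and set $D=2T+8/\sqrt k$.
3. **Commit.** If $nD^2\le kL|\hat\theta|^2$, play $\hat\theta/|\hat\theta|$ in all remaining rounds.

Put $\Delta=|\hat\theta-\theta|$. We claim that, with probability at least $1-\delta$, every completed phase satisfies

$$
\Delta\le D\le35\sqrt{s/k}. \tag{6}
$$

In step 1, the error of a single sample in coordinate $j$ is $(g_{tj}-\theta_j)+\sum_{i\ne j}Z_{tj}Z_{ti}g_{ti}$. Conditioning on $g_t$ shows that it is subgaussian with variance proxy $2$. So $\|\tilde\theta-\theta\|_\infty\le k^{-1/2}$ except with probability $2de^{-L/4}$. On this event, $\Delta\le2\sqrt{s/k}$.

In step 2, given $\hat\theta$, the $X_l$ are i.i.d. We have $X_l=\langle Z_l,\theta-\hat\theta\rangle+N_l$, with $\mathbb E[N_l\mid Z_l]=0$ and $\mathbb EN_l^2\le1/k$. By the Paley–Zygmund inequality, the first term has absolute value at least $\Delta/2$ with probability at least $3/16$. Together with Chebyshev's inequality, this gives

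$$
\mathbb P\big(|X_l|\ge\Delta/2-4/\sqrt k\big)\ge\tfrac18,\qquad
\mathbb P\big(|X_l|>6\sqrt{\Delta^2+1/k}\big)\le\tfrac1{36}.
$$

By Hoeffding's inequality, $T$ lies between these two thresholds except with probability $2e^{-cL}$. A union bound over phases proves (6). Assume (6) from now on.

**Regret after committing.** A completed phase has $2kL\le n$. If the learner commits, then $\Delta\le|\hat\theta|/\sqrt2$. So $|\theta|\ge|\hat\theta|/4$, and the angle $\varphi$ between $\theta$ and $\hat\theta$ is acute. Each later round costs

$$
|\theta|(1-\cos\varphi)\le|\theta|\sin^2\varphi\le\frac{\Delta^2}{|\theta|}\le\frac{4D^2}{|\hat\theta|}\le4D\sqrt{kL/n}\le140\sqrt{sL/n}.
$$

**Regret before committing.** Let $k$ be the last phase completed without committing. In that phase,

$$
|\theta|\le|\hat\theta|+D\le2D\sqrt{n/(kL)}\le\frac{70}{k}\sqrt{sn/L}.
$$

There are at most $8kL$ exploration rounds in total, each costing at most $2|\theta|$. Their cost is $O(\sqrt{snL})$. If there is no such phase, exploration lasts at most $\min\{2L,n\}\le\sqrt{2nL}$ rounds. ∎

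## 6. Proof of Theorem 4

### Upper bound

Put $\Theta=\sum_t\theta_t$, so that $\|\Theta\|_1\le n\sqrt s$. Keeping only its $k$ largest coordinates changes it by at most $\|\Theta\|_1/\sqrt k$ in Euclidean norm. Also $\mathbb E|\sum_t\xi_t|\le\sqrt n/2$.

The best action therefore beats the best $k$-sparse action by at most $n\sqrt{s/k}+\sqrt n$ in expectation. Theorem 3(a) gives expected regret at most

$$
C\sqrt{kn\log(dn)}+n\sqrt{s/k}.
$$

Take $k=\lceil\sqrt{sn/\log(dn)}\,\rceil$. If $sn<\log(dn)$, the claimed bound is trivial.

### Lower bound

Write $h(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$. We use the following form of a standard change-of-measure argument.

**Lemma 8.** Let $P,Q$ be the laws of the history under one learner and two environments. Let $h_t$ be the value of $h$ between the two conditional laws of $y_t$, and let $D=\mathbb E_P\sum_th_t$. Then $Q(E)\ge e^{-2}(P(E)-20D)$ for every event $E$.

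*Proof.* Let $1+z_t$ be the square root of the likelihood ratio of $Q$ to $P$ in round $t$. Under $P$, the variable $z_t$ has conditional mean $-h_t$ and conditional second moment at most $2h_t$. By the Markov and Chebyshev inequalities, outside an event of probability $8D+4D+8D$,

$$
\sum z_t^2\le\tfrac14,\qquad\sum h_t\le\tfrac14,\qquad\sum(z_t+h_t)\ge-\tfrac12 .
$$

Since $\log(1+z)\ge z-z^2$ for $z\ge-1/2$, the full likelihood ratio is then at least $e^{-2}$. ∎

**The environments.** Let $b=\lceil C_1\sqrt{(n/s)\log n}\,\rceil$ with $C_1$ large, and let $k=bs\le d$. Split the first $k$ coordinates into blocks $S_1,\dots,S_b$ of size $s$. All other coordinates are zero. Let $f$ be the density $\cos^2(\pi z/2)$ on $[-1,1]$.

Fix $\omega\in\{\pm1\}^k$. In each round, draw independently:

- a uniform block index $J$ and a uniform $\tau\in[0,1]$;
- vectors $\zeta,\zeta'\in\mathbb R^k$ with i.i.d. entries of density $f$;
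- signs $\chi_1,\dots,\chi_k$ with $\mathbb E\chi_j=\omega_j/2$.

Set

$$
\theta_t=\frac{\tau}{4\sqrt s}(\chi+\zeta)_{S_J},\qquad \xi_t=\frac{\zeta'}{2\sqrt k}.
$$

Both have norm at most $1/2$, and $\theta_t$ is $s$-sparse. The mean gain vector is $u/(16\sqrt b)$, where $u=\omega/\sqrt k$. The random scale $\tau$ prevents the learner from reading off the active block from the size of its reward.

**Information in one round.** Fix an action $x$. Let $p$ be the law of $y$, and let $p^j$ be its law after flipping $\omega_j$. We claim that

$$
\sum_{j=1}^kh(p,p^j)\le40\ell/b,\qquad\text{where }\ell=2+2\log(2k). \tag{7}
$$

Only the first $k$ coordinates of $x$ matter, and the claim is trivial if they vanish. Rescaling $x$ does not change $h$, so assume they form a unit vector. Write

$$
y=\tau V+\langle x,\xi_t\rangle,\qquad V=\frac{\langle x_{S_J},\chi+\zeta\rangle}{4\sqrt s}.
$$

Some $|x_j|$ is at least $k^{-1/2}$, so $\langle x,\xi_t\rangle$ has a continuous density $\phi\le2k$. Given $V=v$, the density of $y$ is $K(y\mid v)=\int_0^1\phi(y-\tau v)\,d\tau$.

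This density is bounded by $\bar K=\mathbf 1_{[-1,1]}\mathcal M\phi$, where $\mathcal M$ is the uncentred Hardy–Littlewood maximal operator. By the weak-type inequality, the set $\{\mathcal M\phi>\lambda\}$ has measure at most $2/\lambda$. Hence

$$
\int\bar K\le2+\int_1^{2k}\frac2\lambda\,d\lambda=\ell .
$$

Let $\nu_i$ and $p_i$ be the laws of $V$ and $y$ given $J=i$, so that $p=\frac1b\sum_ip_i$. For $j\in S_i$, flipping $\omega_j$ changes only the $i$-th pair, to $\nu_i^j$ and $p_i^j$. It changes each probability of $\chi_j$ by a factor of at most three, so $\nu_i^j\le3\nu_i$.

Since $\int((\sqrt f)')^2=\pi^2/4$, translating $\zeta$ by a vector $w$ changes its law by at most $\pi^2|w|^2/8$ in $h$. Changing the sign of $\chi_j$ has the same effect on $V$ as a translation by $\pm2x_jx_{S_i}/|x_{S_i}|^2$. Data processing and joint convexity of $h$ give

$$
\alpha_j:=h(\nu_i,\nu_i^j)\le\frac{\pi^2x_j^2}{2|x_{S_i}|^2},\qquad\text{so}\qquad\sum_{j\in S_i}\alpha_j\le5 .
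$$

Blocks with $x_{S_i}=0$ contribute nothing. By Cauchy–Schwarz in $v$,

$$
(p_i-p_i^j)^2\le\int K\Big(\sqrt{\nu_i}-\sqrt{\nu_i^j}\Big)^2\cdot\int K\Big(\sqrt{\nu_i}+\sqrt{\nu_i^j}\Big)^2\le2\alpha_j\bar K\cdot8p_i .
$$

Therefore

$$
h(p,p^j)\le\frac12\int\frac{(p-p^j)^2}p\le\frac{8\alpha_j}{b^2}\int\bar K\,\frac{p_i}p .
$$

Summing over $j$ and using $\sum_ip_i=bp$ proves (7).

**Assouad's argument.** Let $\bar x=\frac1n\sum_tx_t$. Let $\beta$ be the average of $\mathbb P_\omega(\bar x_j\omega_j\le0)$ over $j$ and $\omega$.

Apply Lemma 8 to $\omega$ and its $j$-th flip, with $E=\{\bar x_j\omega_j>0\}$. Averaging over $j$ and $\omega$ and using (7) gives

$$
(1+e^2)\beta\ge1-\frac{800\,n\ell}{b^2s}\ge\frac12
$$

for large $C_1$. Thus $\beta\ge1/17$. Averaged over $\omega$,

$$
\mathbb E\operatorname{Reg}(u)=\frac n{16\sqrt b}\,\mathbb E\big(1-\langle\bar x,u\rangle\big)\ge\frac n{32\sqrt b}\,\mathbb E|\bar x-u|^2\ge\frac{n\beta}{32\sqrt b}\ge c\Big(\frac s{\log n}\Big)^{1/4}n^{3/4}.
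$$

This proves Theorem 4. ∎

## 7. Proof of Theorem 5

We use two known results.

- **Null space property** [17, Chapter 9]. Let $\Phi$ be an $m\times d$ standard Gaussian matrix with $m\ge C(s\log(ed/s)+\log(2/\delta))$. With probability at least $1-\delta/2$, every $z\in\ker\Phi$ and every $S$ with $|S|\le s$ satisfy $\|z_S\|_1\le\|z_{S^c}\|_1$.
- **Low-dimensional convex bandits** [12]. Suppose an $m$-dimensional convex body is given by a separation oracle and inner and outer balls. Against adaptive convex losses in $[0,1]$ with subgaussian noise, a polynomial-time learner has regret $m^{3/2}\sqrt n\operatorname{polylog}(mn/\delta)$ with probability at least $1-\delta/2$.

Take the smallest such $m$, and let $\mathcal K$ be the intersection of $[-1,1]^d$ with the row space of $\Phi$. Within that space, $\mathcal K$ is an explicit polytope lying between the balls of radii $1$ and $\sqrt d$.

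Let $S$ be the set of relevant coordinates. For every $w$ supported on $S$, linear programming duality and the null space property give

$$
\max_{x\in\mathcal K}\langle w,x\rangle=\min_{z\in\ker\Phi}\|w+z\|_1\ge\min_{z\in\ker\Phi}\big(\|w\|_1-\|z_S\|_1+\|z_{S^c}\|_1\big)\ge\|w\|_1 .
$$

Comparing support functions shows that the projection of $\mathcal K$ onto the coordinates $S$ is the entire cube $[-1,1]^S$. So $\sum_tf_t$ has the same infimum on $\mathcal K$ as on $[-1,1]^d$. Running the learner of [12] on $\mathcal K$ proves the theorem. ∎

Optimization in random subspaces goes back to [18]. The hashing embedding of [19] respects box constraints, but needs dimension of order $s^2$ to avoid collisions with constant probability. The argument above is the dual-certificate property of compressed sensing, and it shows that dimension $O(s\log(ed/s))$ suffices.

**Sparse gradients.** Theorem 5 also covers the setting of [10]. There $f:\mathbb R^d\to\mathbb R$ is convex and differentiable, its gradients are $s$-sparse and bounded in $\ell_1$, and a minimizer is bounded in $\ell_1$.

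The support of the gradient is allowed to vary, but it must stay inside one set of size $s$. Indeed, the range of $\nabla f$ lies between the convex set $\operatorname{ri}\operatorname{dom}f^*$ and its closure [20, §23]. A convex set covered by finitely many subspaces lies in one of them, so $f$ depends on at most $s$ coordinates.

Now restrict $f$ to a cube containing the minimizer. The gradient bound controls its oscillation there, and one noisy evaluation locates its range with high probability. After rescaling, Theorem 5 improves the error rates $n^{-1/4}$ and $n^{-1/3}$ of [10] to $\tilde O(n^{-1/2})$, with no assumption on the Hessian.

## References

1. A. Carpentier, R. Munos. Bandit theory meets compressed sensing for high-dimensional stochastic linear bandit. AISTATS, 2012.
2. D. Ezer, A. Peled-Cohen, Y. Mansour. Stochastic linear bandits with parameter noise. ICML, 2026. arXiv:2601.23164.
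3. Y. Abbasi-Yadkori, D. Pál, C. Szepesvári. Online-to-confidence-set conversions and application to sparse stochastic bandits. AISTATS, 2012.
4. T. Lattimore, C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.
5. T. Lattimore, K. Crammer, C. Szepesvári. Linear multi-resource allocation with semi-bandit feedback. NeurIPS, 2015.
6. B. Hao, T. Lattimore, M. Wang. High-dimensional sparse linear bandits. NeurIPS, 2020.
7. S. Bubeck, N. Cesa-Bianchi, S. Kakade. Towards minimax policies for online linear optimization with bandit feedback. COLT, 2012.
8. J. J. Mayo. Curvature-matched exploration: high-probability $\tilde O(\sqrt{dT})$ regret for adversarial linear bandits on the Euclidean ball. arXiv:2611.37836, 2026.
9. D. Foster, A. Rakhlin, A. Sekhari, K. Sridharan. On the complexity of adversarial decision making. NeurIPS, 2022.
10. Y. Wang, S. Du, S. Balakrishnan, A. Singh. Stochastic zeroth-order optimization in high dimensions. AISTATS, 2018.
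11. N. Cesa-Bianchi, G. Lugosi. *Prediction, Learning, and Games*. Cambridge University Press, 2006.
12. A. Bakhtiari, K. Jamieson, T. Lattimore, L. Ratliff. Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret. arXiv:2611.33531, 2026.
13. P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing*, 2002.
14. P. Gaillard, S. Gerchinovitz. A chaining algorithm for online nonparametric regression. COLT, 2015.
15. S. Bubeck, M. Cohen, Y. Li. Sparsity, variance and curvature in multi-armed bandits. ALT, 2018.
16. E. Arias-Castro. Detecting a vector based on linear measurements. *Electronic Journal of Statistics*, 2012.
17. S. Foucart, H. Rauhut. *A Mathematical Introduction to Compressive Sensing*. Birkhäuser, 2013.
18. Z. Wang, F. Hutter, M. Zoghi, D. Matheson, N. de Freitas. Bayesian optimization in a billion dimensions via random embeddings. *JAIR*, 2016.
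19. A. Nayebi, A. Munteanu, M. Poloczek. A framework for Bayesian optimization in embedded subspaces. ICML, 2019.
20. R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.
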